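\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\un}{\underline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Adapted frames and locally symmetric parabolic geometries]
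{Adapted Frames and\\ Locally Symmetric Parabolic Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Gregorovi\v{c} and Zalabov\'a on the
uniqueness and smoothness of generalized symmetries of parabolic geometries and
on the Weyl connections they preserve. A frame adapted to a symmetry solves a
triangular system of linear equations whose coefficients are derivatives of the
harmonic curvature. The system does not involve the symmetry and has at most one
solution. Uniqueness, smoothness and invariance all follow from this.
\end{abstract}

\maketitle

\section{Introduction}

The symmetries of an affine symmetric space are unique, vary smoothly with the
point and preserve a connection. Gregorovi\v{c} and Zalabov\'a \cite{GZ} found
an algebraic condition under which generalized symmetries of a curved parabolic
geometry behave in a similar way. The aim of this article is a simpler proof of
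their result.

The setting is that of \cite{GZ}, and our general reference is \cite{CS}. Let
$\fg=\fg_{-k}\oplus\dots\oplus\fg_k=\fg_-\oplus\fg_0\oplus\fp_+$ be a graded
simple Lie algebra and $(G,P)$ a corresponding effective Klein geometry. Thus
$P=G_0\ltimes\exp(\fp_+)$, and $G_0$ acts faithfully on $\fg_-$. Throughout,
$(p\colon\cG\to M,\omega)$ is a regular normal parabolic geometry of type
$(G,P)$ on a connected manifold, with curvature $\kappa$ and harmonic curvature
$\kappa_H\colon\cG\to H^2(\fg_-,\fg)$. The function $\kappa_H$ is
$G_0$-equivariant and constant on the orbits of $\exp(\fp_+)$. Points of $\cG$
are called frames. A (local) automorphism $\varphi$ covers a (local)
diffeomorphism $\un\varphi$ of $M$. It commutes with $P$ and with the flows
$\Fl^X_t$ of the vector fields $\omega^{-1}(X)$, $X\in\fg$, so over a connected
domain it is determined by the image of one frame.

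\begin{Definition}
Let $s\neq e$ belong to the center $Z(G_0)$. A (local) automorphism $\varphi$ is
a \emph{(local) $s$-symmetry} at $x$ if $\varphi(v)=vs$ for some frame $v$ over
$x$. We call such a frame \emph{adapted} (to $\varphi$). The geometry is
\emph{(locally) $s$-symmetric} if every point has a (local) $s$-symmetry.
\end{Definition}

Since then $\varphi(\Fl_1^X(v))=\Fl_1^X(vs)$, this agrees with
\cite[Definition~1.1]{GZ}. Statements containing ``(local)'' have a local and a
global version, and we prove both. Local symmetries at $x$ are identified if
they agree near $x$. A \emph{system} $S$ chooses a symmetry $S(x)$ at each $x$.
It is \emph{smooth} if it is represented by a map $(x,u)\mapsto S(x)(u)$ that is
smooth near $\{p(u)=x\}$, or on all of $M\times\cG$ in the global version.

The basic example is an element $s=m$ that acts on $\fg_-$ by $-\id$.

\begin{Theorem}[{\cite[Theorem 1.3]{GZ}}]\label{t-sym}
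If $\kappa_H$ does not vanish identically, then the following are equivalent.
\begin{enumerate}
\item The geometry is (locally) $m$-symmetric.
\item There is an affine (locally) symmetric space $(M,\nabla)$ whose geodesic
symmetries preserve the geometry.
\end{enumerate}
In this case $\nabla$ is unique, it is a Weyl connection, and the geometry is
(locally) homogeneous.
\end{Theorem}

Earlier versions for global symmetries are in \cite{Po,Za3,GZc}. For general
$s$, one needs a variant of the prolongation rigidity of Kruglikov and The
\cite{KT}.

\begin{Definition}\label{d-rigid}
Let $\mu$ be a $G_0$-submodule of $H^2(\fg_-,\fg)$. For $\phi\in\mu$ and
$1\le i\le k$, define
\[
\delta^i_\phi\colon\fg_i\to\otimes^i\fg_{-1}^*\otimes\mu,\qquad
\delta^i_\phi(Z)(X_1,\dots,X_i):=[\cdots[[Z,X_1],X_2],\dots,X_i].\phi .
\]
The kernel $\pr(\phi)_i$ of $\delta^i_\phi$ is the $i$th prolongation of the
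annihilator of $\phi$. The triple $(\fg,\fp,\mu)$ is \emph{prolongation rigid
outside of the $1$-eigenspace of $s$}, or briefly \emph{$s$-rigid}, if $s$ acts
trivially on $\pr(\phi)_i$ for all $i$ and all non-zero $\phi\in\mu$.
\end{Definition}

In \cite{GZ}, the module $\mu$ is irreducible and the condition is imposed on
weight vectors. Remark~\ref{r-weights} shows that our proofs cover this form of
the assumption.

\begin{Theorem}[{\cite[Theorem 1.6]{GZ}}]\label{t-uni}
Suppose the component of $\kappa_H$ in $\mu$ is non-zero at $x$. If $\mu$ is
irreducible and $s$ acts non-trivially on it, then $x$ has no (local)
$s$-symmetry. If $(\fg,\fp,\mu)$ is $s$-rigid, then $x$ has at most one.
\end{Theorem}

Special cases were known for $|1|$-graded geometries \cite{Za1}, for some
contact geometries \cite{Za2} and for homogeneous geometries \cite{GZh}.

The main theorem relates symmetries to Weyl connections. A Weyl structure is a
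$G_0$-equivariant section $\sigma$ of $\cG\to\cG_0:=\cG/\exp(\fp_+)$. The
components $\omega^\sigma_-$ and $\omega^\sigma_0$ of $\sigma^*\omega$ in
$\fg_-$ and $\fg_0$ are a soldering form and a principal connection on $\cG_0$.
They identify $\sigma(\cG_0)$ with a bundle of linear frames of $M$ and define
the Weyl connection $\nabla^\sigma$ on $TM$. Let $s_x^\sigma$ be the germ at $x$
which equals $\Ad(s)|_{\fg_-}$ in the normal coordinates of $\nabla^\sigma$
given by any of these frames. As in \cite[formula~(2.2)]{GZ}, Weyl connections
are compared through their principal connections. Thus two of them \emph{agree}
in a direction, or at a point, if their forms $\omega_0^\sigma$ do.

\begin{Definition}[{\cite[Definition 1.7]{GZ}}]\label{d-class}
Call $\nabla^\sigma$ and $\nabla^{\sigma'}$ \emph{equivalent} if, for all $x$,
we have $T_xs_x^\sigma=T_xs_x^{\sigma'}$ and the two connections agree in the
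directions from the image of $\id-T_xs_x^\sigma$. Let $[\nabla]$ be an
equivalence class. Let $\un S$ be a smooth family of (local) diffeomorphisms
such that $\un S(x)=s_x^\sigma$ near $x$, for a member $\nabla^\sigma$ of the
class which may depend on $x$. The class is \emph{$\un S$-invariant} if it has a
member $\nabla$ such that each $\un S(x)^*\nabla$ is a Weyl connection which is
equivalent to $\nabla$ on its domain and agrees with $\nabla$ at $x$.
\end{Definition}

\begin{Theorem}[{\cite[Theorem 1.8]{GZ}}]\label{t-main}
Let $(\fg,\fp,\mu)$ be $s$-rigid, $\fg\not\cong\mathfrak{sl}(2,\C)$, and suppose
the component of $\kappa_H$ in $\mu$ vanishes nowhere. Then the following are
equivalent.
\begin{enumerate}
\item The geometry is (locally) $s$-symmetric.
\item It has a smooth system $S$ of (local) $s$-symmetries.
\item It has an $\un S$-invariant class $[\nabla]$ of Weyl connections.
\end{enumerate}
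In this case $S$ and $[\nabla]$ are unique, $S(x)$ covers $\un S(x)$, and
\begin{equation}\label{e-law}
S(x)\circ S(y)=S(\un S(x)(y))\circ S(x)
\end{equation}
over each connected neighbourhood of $y$ where both sides are defined. If $s$
fixes no non-zero vector of $\fg_-$, then $[\nabla]$ has just one member. This
connection is preserved by all $\un S(x)$ and is locally affinely homogeneous.
\end{Theorem}

The real Lie algebra $\mathfrak{sl}(2,\C)$ is not excluded in \cite{GZ}, but it
has to be. For this algebra (1) and (2) never hold, while (3) can hold, see
Remark~\ref{r-sl2}.

The proof in \cite{GZ} compares iterated Weyl derivatives of $\kappa_H$ with
their pullbacks by a symmetry. This requires control of the derivatives of the
one-form by which the symmetry changes a Weyl structure. Two more inductions
with the Baker--Campbell--Hausdorff formula then produce a smooth Weyl structure
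and establish its invariance. We differentiate along the fields
$\omega^{-1}(X)$ instead, and normalize a frame in the manner of Cartan. All
three computations are replaced by the linear equation \eqref{e-key}. Its
solution is a natural smooth retraction $r$ of $\cG$ onto the adapted frames,
and the class $[\nabla]$ is obtained by composing arbitrary Weyl structures
with $r$.

Two precursors of this argument should be mentioned. For conformal structures,
where one derivative suffices, uniqueness and smoothness were deduced from an
injective linear equation in \cite[Section~2]{GZc}, following \cite{Za1}.
Lemma~\ref{l-jet} is a form of the calculation with fundamental derivatives by
which Kruglikov and The bound infinitesimal automorphisms
\cite[Theorem~3.3]{KTj}. We use no result of these articles or of \cite{GZ}.
The classification of $s$-rigid triples in \cite{GZ} and the finer results on
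particular types are not treated here.

\medskip
\noindent\textbf{Outline of the article.}
Section~\ref{s2} contains two facts on Weyl structures which translate
Definition~\ref{d-class} into the language of frames. In Section~\ref{s3}, we
construct $r$ and prove Theorem~\ref{t-uni}. Theorem~\ref{t-main} is proved in
Section~\ref{s4}. Section~\ref{s5} is not needed for these two theorems. There
we derive Theorem~\ref{t-sym}, which requires a separate argument to exclude
zeros of the curvature.

\section{Weyl structures and automorphisms}\label{s2}

We write $sX$ for $\Ad(s)X$, $E$ for the grading element and $B$ for the Killing
form, which puts $\fg_{-i}$ and $\fg_i$ in duality. The element $s$ acts
trivially on $\fg_0$, which contains a Cartan subalgebra. Therefore it preserves
each root space of $\fg\otimes\C$ and is semisimple. With $\fg_i^s(1)$ denoting
the fixed vectors of $s$ in $\fg_i$, we get $G_0$-invariant decompositions
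\[
\fg_i=\fg_i^s(1)\oplus\fn_i,\qquad \fn_i:=(1-s)\fg_i,\qquad \fn_0=0,
\]
and $1-s$ is invertible on each $\fn_i$.

\subsection{Equivalent Weyl connections}

Weyl structures exist, and any two are related by
$\sigma'=\sigma\exp\Upsilon$ for a $G_0$-equivariant function
$\Upsilon\colon\cG_0\to\fp_+$, see \cite[Section~5.1.1]{CS}. The second claim
below is stated in the introduction of \cite{GZ}.

\begin{Lemma}\label{l-class}
The connections $\nabla^\sigma$ and $\nabla^{\sigma'}$ agree at $x$ if and only
if $\Upsilon=0$ over $x$. They are equivalent if and only if
$s\Upsilon=\Upsilon$.
\end{Lemma}

\begin{proof}
Modulo $\fp_+$, we have
$\sigma'^*\omega\equiv\Ad(\exp\Upsilon)^{-1}\sigma^*\omega$. So on a vector with
$\omega^\sigma_-=X$, the form $\omega_0^{\sigma'}-\omega_0^\sigma$ equals the
$\fg_0$-component of $\Ad(\exp\Upsilon)^{-1}X$. This is zero if $\Upsilon=0$. If
$s\Upsilon=\Upsilon$, then $\exp\Upsilon$ commutes with $s$. In that case
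$T_xs_x^\sigma=T_xs_x^{\sigma'}$, and the component is zero for
$X\in(1-s)\fg_-$ because $\fn_0=0$.

Conversely, the pairing of this component with $E$ is
$B(\varepsilon(\Upsilon),X)$, where
$\varepsilon(\Upsilon):=\Ad(\exp\Upsilon)E-E\in\fp_+$. If it vanishes for all
$X\in\fg_-$, then $\varepsilon(\Upsilon)=0$. If it vanishes for all
$X\in(1-s)\fg_-$, then $\varepsilon(\Upsilon)$ is fixed by $s$. It remains to
note that $\varepsilon$ commutes with $s$ and is injective, since $E$ has
trivial stabilizer in $\exp(\fp_+)$.
\end{proof}

\subsection{Lifts of affine maps}

The preimage of $\sigma(\cG_0)$ under a (local) automorphism $\varphi$ is the
image of a (local) Weyl structure $\varphi^*\sigma$, and
$\un\varphi^*\nabla^\sigma=\nabla^{\varphi^*\sigma}$. The following converse
corresponds to \cite[Proposition~2.3]{GZ} and starts in the same way. We finish
with the usual uniqueness argument for normal Cartan connections, which needs no
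separate discussion of projective types.

\begin{Proposition}\label{p-lift}
Suppose $\fg\otimes\C$ has no ideal of type $A_1$. Let $F$ be a diffeomorphism
between connected open subsets of $M$ with $F^*\nabla^\sigma=\nabla^{\sigma'}$.
If $TF$ maps the linear frame given by $v'\in\sigma'(\cG_0)$ to the one given by
$v\in\sigma(\cG_0)$, then $F$ is covered by an automorphism $\varphi$ with
$\varphi(v')=v$.
\end{Proposition}

\begin{proof}
Both bundles of linear frames are invariant under parallel transport, so $TF$
maps the first into the second. Extend this map $P$-equivariantly to a bundle
morphism $\varphi$. It matches the soldering forms and the principal
connections. Hence the regular normal Cartan connections $\varphi^*\omega$ and
$\omega$ differ by a function $\Phi\colon\cG\to\fg_-^*\otimes\fp_+$.

Suppose $\Phi\ne0$ and let $\Phi_\ell$, $\ell\ge2$, be its lowest non-zero
homogeneous component. In homogeneity $\ell$ the two curvatures differ by
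$\partial\Phi_\ell$, see \cite[Section~3.1.10]{CS}. Normality gives
$\partial^*\partial\Phi_\ell=0$ and thus $\partial\Phi_\ell=0$. By Kostant's
theorem and the assumption on $\fg$, the space $H^1(\fg_-,\fg)$ vanishes in
homogeneities $\ge2$, see \cite[Section~3.3.7]{CS}. So at each frame
$\Phi_\ell=[\,\cdot\,,Z]$ with $Z\in\fg_\ell$. As the values lie in $\fp_+$, we
get $[X,Z]=0$ for $X\in\fg_{-\ell}$. Then $\ell B(Z,X)=B(E,[Z,X])=0$ forces
$Z=0$, a contradiction.
\end{proof}

\section{Adapted frames and the uniqueness of $s$-symmetries}\label{s3}

\subsection{Derivatives of the harmonic curvature}

Let $f\colon\cG\to\mu$ be the component of $\kappa_H$ in $\mu$, and let $D_X$ be
the derivative along $\omega^{-1}(X)$. Put $f_0:=f$ and
\[
f_i\colon\cG\to\otimes^i\fg_{-1}^*\otimes\mu,\qquad
f_i(u)(X_1,\dots,X_i):=(D_{X_1}\cdots D_{X_i}f)(u).
\]
These functions are $G_0$-equivariant and invariant under local automorphisms.
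If $\varphi(v)=vs$, then $f_i(v)=f_i(vs)=s^{-1}f_i(v)$. Thus
\begin{equation}\label{e-fixed}
(1-s)f_i(v)=0\qquad\text{for all adapted frames $v$ and all $i\ge0$.}
\end{equation}

\begin{Lemma}\label{l-jet}
For $u\in\cG$, $i\ge1$ and $Z\in\fg_j$,
\[
f_i(u\exp Z)=
\begin{cases}
f_i(u)-\delta^i_{f(u)}(Z)&\text{if }j=i,\\
f_i(u)&\text{if }j>i.
\end{cases}
\]
\end{Lemma}

\begin{proof}
By equivariance, $[D_Y,D_X]=D_{[Y,X]}$ for $Y\in\fp$ and $X\in\fg$. Moreover,
$D_Yf=-Y.f$ for $Y\in\fg_0$ and $D_Yf=0$ for $Y\in\fp_+$. We claim that
\[
D_ZD_{X_1}\cdots D_{X_i}f=D_{[\cdots[Z,X_1],\dots,X_i]}f
\qquad\text{for }Z\in\fg_j,\ j\ge i\ge0 .
\]
This is trivial for $i=0$. For $i\ge1$, put $h=D_{X_2}\cdots D_{X_i}f$. By
induction $D_Zh=D_Yf$ with $Y\in\fg_{j-i+1}\subset\fp_+$, so $D_Zh=0$. Therefore
$D_ZD_{X_1}h=D_{[Z,X_1]}h$, and the induction hypothesis for $[Z,X_1]$ gives the
claim. Since $f$ is constant along the curve $u\exp(tZ)$, the derivative of
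$f_i$ along it is the constant $-\delta^i_{f(u)}(Z)$ if $j=i$, and zero if
$j>i$.
\end{proof}

\subsection{The equation for an adapted frame}

Put $N:=\exp(\fn_1)\cdots\exp(\fn_k)$ and let $C\supset G_0$ be the centralizer
of $s$ in $P$. The groups $P_i:=\exp(\fg_i\oplus\dots\oplus\fg_k)$ satisfy
$P_i/P_{i+1}\cong\fn_i\oplus\fg_i^s(1)$, so $P_i\subset\exp(\fn_i)P_{i+1}C$.
Starting from $P=P_1G_0$, we obtain $P=NC$.

\begin{Proposition}\label{p-key}
Let $(\fg,\fp,\mu)$ be $s$-rigid. Suppose that $f(u)\ne0$ and that $p(u)$ has a
local $s$-symmetry. Then $uN$ contains exactly one adapted frame $r(u)$, and
this frame is adapted to every local $s$-symmetry at $p(u)$.

If the assumptions hold for all $u\in\cG$, then $r\colon\cG\to\cG$ is smooth and
commutes with $G_0$ and with all local automorphisms.
\end{Proposition}

\begin{proof}
The frames adapted to a given symmetry form a $C$-orbit. Since $P=NC$, each
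symmetry at $p(u)$ has an adapted frame in $uN$.

Let $v=u\exp Z_1\cdots\exp Z_k$, $Z_i\in\fn_i$, be any adapted frame in $uN$.
Put $u_0=u$, $u_i=u_{i-1}\exp Z_i$ and $\phi=f(u)=f(v)$. Lemma~\ref{l-jet} gives
\[
f_i(v)=f_i(u_i)=f_i(u_{i-1})-\delta^i_\phi(Z_i).
\]
By \eqref{e-fixed}, the element $s$ fixes both $f_i(v)$ and $\phi$. In
particular, it commutes with $\delta^i_\phi$. Applying $1-s$, we obtain
\begin{equation}\label{e-key}
\delta^i_{f(u)}\big((1-s)Z_i\big)=(1-s)f_i(u_{i-1}),\qquad i=1,\dots,k.
\end{equation}
The left side is an injective linear function of $Z_i\in\fn_i$, because
$s$-rigidity implies
\begin{equation}\label{e-rigid}
\pr(\phi)_i\cap\fn_i=0 .
\end{equation}
So \eqref{e-key} determines $Z_1,\dots,Z_k$ successively from $u$ alone. This
proves the first claim.

In fixed bases, \eqref{e-key} reads $L(u)Z_i=b(u)$. The matrix $L$ is smooth and
injective, and $b$ is smooth once $Z_1,\dots,Z_{i-1}$ are. Hence
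$Z_i=(L^TL)^{-1}L^Tb$ is smooth, and so is $r$. Finally, let $\psi$ be a local
automorphism or the action of an element of $G_0$. Then $\psi$ maps $uN$ onto
$\psi(u)N$ and adapted frames to adapted frames, so $\psi(r(u))=r(\psi(u))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-uni}]
If there is an adapted frame $v$ over $x$, then $s$ fixes $f(v)\neq0$ by
\eqref{e-fixed}. The fixed vectors of $s$ form a $G_0$-submodule of $\mu$, which
gives the first claim. In the $s$-rigid case, choose $u$ over $x$. All
$s$-symmetries at $x$ map $r(u)$ to $r(u)s$, so they coincide.
\end{proof}

\begin{Remark}\label{r-weights}
Rigidity is used only through \eqref{e-rigid}, and this can be tested on lowest
weight vectors as in \cite[Proposition~3.1.1]{KT}. Indeed, suppose
\eqref{e-rigid} fails for $\phi\neq0$. Split $\mu\otimes\C$ into irreducible
$\fg_0$-modules and let $\mu_1,\dots,\mu_n$ be those in which $\phi$ has a
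non-zero component. The points $([\psi_a])\in\prod_a\mathbb P(\mu_a)$ such that
$\bigcap_a\pr(\psi_a)_i$ meets $\fn_i\otimes\C$ non-trivially form a non-empty
invariant Zariski closed set. By Borel's fixed point theorem, this set contains
the tuple of lowest weight lines. So the condition on weights in
\cite[Definition~1.5 and Section~3.2]{GZ} fails as well.
\end{Remark}

\section{Systems of $s$-symmetries and invariant Weyl connections}\label{s4}

In this section, we prove Theorem~\ref{t-main}. The implication
$(2)\Rightarrow(1)$ is trivial.

\subsection{The smooth system}

Assume (1), and let $S(x)$ be the unique $s$-symmetry at $x$. Composing a local
section of $\cG$ with $r$, we get a smooth local section $v$ of adapted frames.
The formula
\[
S(x)\big(\Fl_1^X(v(x))g\big)=\Fl_1^X(v(x)s)g,\qquad
X\in\fg_-\text{ small},\ g\in P,
\]
shows that $S$ is smooth near $\{p(u)=x\}$. Global symmetries commute with all
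compositions of flows $\Fl^X_t$ and right translations. These local
diffeomorphisms join any two frames, so in the global version $S$ is smooth on
$M\times\cG$. This proves (2). The conjugate $S(x)\circ S(y)\circ S(x)^{-1}$ is
an $s$-symmetry at $\un S(x)(y)$, so uniqueness gives \eqref{e-law}.

\subsection{The invariant class}

Assume (1), and call a Weyl structure \emph{adapted} if its values are adapted
frames. By Proposition~\ref{p-key}, $r\circ\tau$ is an adapted Weyl structure
for every Weyl structure $\tau$. The adapted frames over a point form one
$C$-orbit. So if $\sigma$ is adapted, then $\sigma\exp\Upsilon$ is adapted if
and only if $s\Upsilon=\Upsilon$. By Lemma~\ref{l-class}, the adapted Weyl
structures give exactly one equivalence class $[\nabla]$.

Let $\sigma$ be any of them. Then $S(x)^*\sigma$ is adapted, because
automorphisms preserve adapted frames. It equals $\sigma$ over $x$, because
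$S(x)$ acts on the adapted frames over $x$ by $s\in G_0$. To obtain (3), it
remains to find for each $x$ an adapted $\sigma$ with $\un S(x)=s_x^\sigma$
near $x$.

Take an adapted frame $v$ over $x$. As in \cite{GZ}, we start from the normal
Weyl structure whose image consists of the frames $\Fl_1^X(v)g_0$ for small
$X\in\fg_-$ and $g_0\in G_0$. Its germ is $S(x)$-invariant, since
$S(x)(\Fl_1^X(v))=\Fl_1^{sX}(v)s$. Using a cut-off function, extend this germ to
a Weyl structure $\tau$ on $M$. As $r$ commutes with $S(x)$, the adapted Weyl
structure $\sigma=r\circ\tau$ is also $S(x)$-invariant near $x$. So $\un S(x)$
is affine for $\nabla^\sigma$ near its fixed point $x$, and its differential in
the frame $v$ is $\Ad(s)$. Hence $\un S(x)=s_x^\sigma$ near $x$, and (3) holds.

Conversely, assume (3) and let $\nabla^\sigma$ be the member from
Definition~\ref{d-class}. Fix $x$ and a frame $v\in\sigma(\cG_0)$ over $x$. Then
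$\un S(x)^*\nabla^\sigma=\nabla^{\sigma'}$, where $\sigma'=\sigma$ over $x$ by
Lemma~\ref{l-class}. The map $T_x\un S(x)=T_xs_x^\sigma$ sends the linear frame
given by $v$ to the one given by $vs$. Proposition~\ref{p-lift} applies, since
$\mathfrak{sl}(2,\C)$ is excluded and $\mathfrak{sl}(2,\mathbb R)$ allows no
curvature. It lifts $\un S(x)$ to an automorphism with $v\mapsto vs$. This
proves (1) and shows that $S(x)$ covers $\un S(x)$. It also shows that $\sigma$
is adapted, so $[\nabla]$ is the class constructed above.

\subsection{Symmetries without the eigenvalue $1$}\label{s43}

Suppose in addition that $s$ fixes no non-zero vector of $\fg_-$. By duality the
same holds for $\fp_+$. So there is just one adapted Weyl structure $\sigma$,
also over each open set, and all local automorphisms preserve $\sigma$ and
$\nabla=\nabla^\sigma$.

We conclude by the classical argument for generalized symmetric spaces, see
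\cite{Ko}. The field $J_x:=T_x\un S(x)$ is parallel, because it is constant in
the frames of $\sigma$. Let $t$ be a tensor field preserved by all symmetries.
Then $J.t=t$, and $\nabla t$ is preserved by all symmetries too. Hence
\[
\nabla_\xi t=\nabla_\xi(J.t)=J.(\nabla_\xi t)=\nabla_{J\xi}t .
\]
Since $\id-J$ is invertible, $\nabla t=0$. In particular, the torsion and the
curvature of $\nabla$ are parallel. For such a connection, each parallel
transport $T_xM\to T_yM$ is the differential of a local affine transformation
\cite[Theorem~VI.7.4]{KN}. So $\nabla$ is locally affinely homogeneous. By
Proposition~\ref{p-lift}, the parabolic geometry is locally homogeneous as well.
The proof of Theorem~\ref{t-main} is complete.\qed

\begin{Remark}\label{r-sl2}
Let $\fg=\mathfrak{sl}(2,\C)$, viewed as a real Lie algebra. Then
$H^2(\fg_-,\fg)=\wedge^2_{\mathbb R}\fg_{-1}^*\otimes\fg_1$. Its non-zero
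elements have trivial annihilators, so rigidity holds. If $s$ acts on $\fg_1$ by
$\lambda\in\C\setminus\{1\}$, then it acts on this module by
$|\lambda|^2\lambda\neq1$. Thus no point with $\kappa_H\neq0$ has an
$s$-symmetry. On the other hand, the Cartan connection over $M=\C$ with gauge
$\left(\begin{smallmatrix}0&\bar z\,dz\\ dz&0\end{smallmatrix}\right)$ is normal
and has the nowhere vanishing harmonic curvature
$\left(\begin{smallmatrix}0&d\bar z\wedge dz\\0&0\end{smallmatrix}\right)$. The
Weyl connection of this gauge is the flat connection of the plane, which
satisfies (3) for $s=m$.
\end{Remark}

\section{Parabolic geometries with geodesic symmetries}\label{s5}

In this section, we prove Theorem~\ref{t-sym}. The element $m$ can exist only if
$k=1$, because it would act on $[\fg_{-1},\fg_{-1}]$ by both $1$ and $-1$. It
acts on $\fg_i$ by $(-1)^i$. To apply Theorem~\ref{t-main} with
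$\mu=H^2(\fg_-,\fg)$, we have to check rigidity and to show that $\kappa_H$ has
no zeros.

\subsection{The rigidity of $|1|$-gradings}

The following fact is known from \cite[Section~3.4]{KT}. We include the proof
for arbitrary real forms.

\begin{Lemma}\label{l-one}
If $k=1$, then $\pr(\phi)_1=0$ for all non-zero $\phi\in H^2(\fg_-,\fg)$.
\end{Lemma}

\begin{proof}
Let $\nu$ be an irreducible summand of $H^2(\fg_-,\fg)\otimes\C$ in which $\phi$
has a non-zero component. By Kostant's theorem \cite[Theorem~3.3.5]{CS}, its
lowest weight is $\rho-w(\lambda+\rho)$. Here $\rho$ is half the sum of the
positive roots, $\lambda$ is dominant, and $w\ne e$ is an element of the Weyl
group such that $w^{-1}$ keeps the simple roots of $\fg_0$ positive. So
$w^{-1}\beta<0$ for some simple root $\beta$ of degree one, and the lowest
weight is positive on the coroot of $\beta$.

Let $\fg'$ be the simple ideal of $\fg\otimes\C$ containing the root vectors
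$e_{\pm\beta}$. The projection $\fg\to\fg'$ is injective. So if
$\pr(\phi)_1\ne0$, then the closed invariant set
\[
\{([\psi],[Z])\in\mathbb P(\nu)\times\mathbb P(\fg'_1):[Z,\fg'_{-1}].\psi=0\}
\]
is non-empty. By Borel's fixed point theorem, it contains the pair
$([\psi_0],[e_\beta])$ of lowest weight lines. Then
$[e_\beta,e_{-\beta}].\psi_0=0$, a contradiction.
\end{proof}

\subsection{The zeros of the curvature}

In \cite{GZ,GZc}, the absence of zeros is inferred from the (local) homogeneity
of the set $\{\kappa_H\neq0\}$. A homogeneous open subset need not be closed, so
we supply an argument.

We use twice the following algebraic fact. The radical of a unital algebra $\cA$
of real matrices is $\cJ=\{a\in\cA:\tr(a\cA)=0\}$. It is nilpotent, so each
vector $q\ne0$ has a non-zero image in the semisimple module $\cA q/\cJ q$. The
next lemma is in the spirit of Luna's criterion for closed orbits \cite{Lu}, and
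we prove it by the method of Kempf and Ness \cite{KeN}.

\begin{Lemma}\label{l-orbit}
Let $K$ be a connected Lie group with an involution $m$. Let
$\fk=\fh\oplus\fm$ be the decomposition into the eigenspaces for $1$ and $-1$,
and suppose $\fm$ generates $\fk$. If a vector $q\ne0$ in a finite-dimensional
real representation of $K\rtimes\langle m\rangle$ satisfies $mq=q$ and
$\fh q=0$, then $0$ is not in the closure of $Kq$.
\end{Lemma}

\begin{proof}
Let $\cA$ be the algebra generated by the action of $\fk$. After passing to
$(\cA q/\cJ q)\otimes\C$, we may assume that the representation is complex and
semisimple for $K$. The Zariski closure $L$ of the image of $K$ is then
reductive, and $[\fl,\fl]$ lies in the image of $\fk\otimes\C$ by
\cite[Corollary~7.9]{Bo}. The involution inverts the elements of $\exp(\fm)$,
which generate a Zariski dense subgroup, so it acts by $-1$ on $\fl/[\fl,\fl]$.
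Therefore the $m$-fixed elements of $\fl$ come from $\fh\otimes\C$ and
annihilate $q$. Thus $\fl q$ lies in the $(-1)$-eigenspace of $m$.

Choose a Hermitian product invariant under a maximal compact subgroup of
$L\cup mL$ containing $m$. Then $\fl q\perp q$. Each element of $L$ has the form
$ce^A$ with $c$ unitary and $A\in\fl$ Hermitian, and
$|ce^Aq|^2=\langle e^{2A}q,q\rangle\ge\langle(1+2A)q,q\rangle=|q|^2$.
\end{proof}

\begin{Proposition}\label{p-zeros}
On a locally $m$-symmetric geometry, $\kappa_H$ vanishes everywhere or nowhere.
\end{Proposition}

\begin{proof}
Otherwise there is a smooth curve $c\colon[0,1]\to M$ along which $\kappa_H$
vanishes exactly for $t=1$. At each adapted frame, $\kappa$ is fixed by $m$ and
so has values in $\fg_0$. Thus the geometry is torsion-free, and the
$\fg_0$-component of $\kappa$ equals $\kappa_H$ by \cite[Theorem~3.1.12]{CS}.
Hence $\kappa$ vanishes over $c(1)$.

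By Lemma~\ref{l-one} and Remark~\ref{r-sl2}, Section~\ref{s43} applies to the
component of $\{\kappa_H\ne0\}$ containing $c([0,1))$. There $\nabla^\sigma$ has
no torsion, and its curvature $R$ and the $\fg_1$-component $\mathsf P$ of
$\sigma^*\omega$ are parallel tensors. On a holonomy bundle
$\mathcal Q\subset\sigma(\cG_0)$, the components of $R$ and $\mathsf P$ are
constant, and the values of $R$ span the holonomy algebra $\fh\subset\fg_0$. Let
$\fk=\fh\oplus\fg_{-1}$ be the usual symmetric Lie algebra with
$[X,Y]_\fk=-R(X,Y)$ for $X,Y\in\fg_{-1}$, and let $K$ be its simply connected
group. On $\mathcal Q$, the $\fk$-valued form $\omega_0^\sigma+\omega_-^\sigma$
satisfies the Maurer--Cartan equation. The form $\omega$ is its composition with
the map $\alpha(A+X):=A+X+\mathsf P(X)$, which commutes with $\fh$ and $m$.
Therefore $\kappa$ has on $\mathcal Q$ the constant value $W\neq0$ given by
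\begin{equation}\label{e-W}
W(\alpha\xi,\alpha\eta)=[\alpha\xi,\alpha\eta]-\alpha[\xi,\eta]_\fk,
\qquad\xi,\eta\in\fk .
\end{equation}
We view $W$ as a vector in the $G$-module $V=\wedge^2\fg^*\otimes\fg$. It is
invariant under $\fh$ and $m$.

Let $u(t)$, $t<1$, be a horizontal lift of $c$ to $\mathcal Q$, so that
$\omega(\dot u)=\alpha X$ for a curve $X$ in $\fg_{-1}$. Define curves
$g(t)\in G$ and $b(t)\in K$ starting at the identity by
$g^{-1}\dot g=\alpha X$ and $b^{-1}\dot b=X$. The tractor connection
$\nabla^{\mathcal T}$ on a bundle associated with a $G$-module is smooth on all
of $M$, and it reads $\frac{d}{dt}+\alpha X$ in the frame $u(t)$. This has two
consequences.
\begin{itemize}
\item[(a)] The vector $g(t)W$ is the parallel transport of $\kappa(c(t))$ to
$c(0)$. So $g(t)W\to0$ as $t\to1$.
\item[(b)] For $\xi\in\fk$, let $a_\xi$ be the adjoint tractor along $c$ with
components $\alpha(\Ad(b(t))^{-1}\xi)$. By \eqref{e-W}, it solves the linear
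equation $\nabla^{\mathcal T}_{\dot c}a_\xi=\kappa(\dot c,a_\xi)$. So it extends
continuously to $t=1$.
\end{itemize}

Let elements of $\fg$ act on $V$, and define $q_j\in\otimes^j\fk^*$, $j\ge2$, by
\[
q_j(\xi_1,\dots,\xi_j):=
\tr_V\big(W(\alpha\xi_1,\alpha\xi_2)\circ\alpha\xi_3\circ\dots\circ\alpha\xi_j\big).
\]
These tensors are invariant under $\fh$ and $m$. By (b),
\[
(b(t)q_j)(\xi_1,\dots,\xi_j)=
\tr\big(\kappa(a_{\xi_1},a_{\xi_2})\circ a_{\xi_3}\circ\dots\circ a_{\xi_j}\big)
\to0\qquad\text{as }t\to1 .
\]
So $q_j=0$ for all $j$ by Lemma~\ref{l-orbit}. This says that the operators
\eqref{e-W} lie in the radical $\cJ$ of the unital algebra
$\cA\subset\operatorname{End}(V)$ generated by $\alpha(\fk)$. Hence $\alpha$ and
$m$ induce a representation of $K\rtimes\langle m\rangle$ on $\cA W/\cJ W$. The
curves $g(t)$ and $b(t)$ act on this space in the same way, since they solve the
same differential equation. By (a), the $K$-orbit of the non-zero class of $W$
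accumulates at $0$. This contradicts Lemma~\ref{l-orbit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sym}]
Assume (1). By Lemma~\ref{l-one}, Proposition~\ref{p-zeros} and
Remark~\ref{r-sl2}, Theorem~\ref{t-main} applies and gives a Weyl connection
$\nabla$ preserved by all $\un S(x)$. Since $T_x\un S(x)=-\id$, these maps are
the geodesic symmetries of $\nabla$, and (2) holds. Local homogeneity was shown
in Section~\ref{s43}. Global symmetries generate a transitive group, because the
symmetry at the midpoint of a geodesic segment exchanges its ends.

Assume (2). The geodesic symmetry at $x$ has differential $-\id$. So its lift
maps a frame $u$ over $x$ to $um\exp Z$, where $m\in G_0$ acts on $\fg_-$ by
$-\id$. Then $m$ is central, $k=1$, $Z\in\fg_1$, and the frame $u\exp(-Z/2)$ is
adapted. This proves (1), and shows that the geodesic symmetries of any
connection as in (2) are the maps $\un S(x)$. The difference of two such
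connections is a tensor of order three fixed by $-\id$ at each point, so it
vanishes.
\end{proof}

\end{document}
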